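\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{On the Spanning Ratio of the Undirected Half-Space Proximal Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Half-Space Proximal (HSP) graph, known in nearest-neighbour search as the sparse neighbourhood graph or MRNG, is a sparse graph on which greedy routing always succeeds. We show that in every fixed dimension $d\ge3$ it is not a spanner, even when its edges may be used in both directions: there are sets of $n$ points in $\R^3$ whose undirected HSP graph has spanning ratio $2^{\Omega(\sqrt{\log n})}$. We also show that in the plane the spanning ratio is at most $2^{O(\sqrt{\log n\log\log n})}$. The upper bound comes from a recursive form of Greedy/Sweep routing, and it holds for every directed or undirected graph on which greedy routing succeeds.
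\end{abstract}

\section{Introduction}

Many geometric networks are designed so that a message can always be forwarded to a vertex closer to its destination. This guarantees that a path exists, but not that a short one does. Each step may be almost perpendicular to the direction of the destination, and there may be many such steps. This paper asks how long the \emph{shortest} paths of such a network can be.

Let $G$ be a directed or undirected graph on a finite set $P\subset\R^d$, in which an edge $(u,v)$ has the Euclidean length $|uv|$. The \emph{spanning ratio} of $G$ is the smallest $c$ such that, for all $s,t\in P$, some path from $s$ to $t$ has length at most $c\cdot|st|$. A class of graphs is a class of \emph{spanners} if one constant $c$ works for all of them.

\subsection{HSP graphs}

The outgoing edges of a point $u$ in the \emph{HSP graph} of $P$ are chosen as follows. Examine the other points in order of nondecreasing distance from $u$. Discard a point $v$ if $|wv|<|uv|$ for some out-neighbour $w$ that has already been chosen. Otherwise add the edge $(u,v)$. The \emph{undirected HSP graph} has the same edges without their orientations, so its spanning ratio is at most that of the directed graph.

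Ch\'avez et al.~\cite{hsp} introduced the graph under this name and claimed a spanning ratio of at most $2\pi+1$ in the plane. Bose, Carmi, Couture, Smid and Xu~\cite{strong} found a gap in the proof, gave a lower bound of $3-\epsilon$, and asked whether any constant bound holds. They also showed that one obtains spanners if each edge discards points only in a cone of half-angle less than $\pi/2$.

The same rule was found independently in nearest-neighbour search, where the dimension is usually larger than two. It defines the sparse neighbourhood graph of Arya and Mount~\cite{am} and the MRNG of Fu et al.~\cite{nsg}. It is also the basis of the pruning in HNSW~\cite{hnsw} and DiskANN~\cite{diskann}, both of which insert reverse edges as well. Li et al.~\cite{li} derive recall guarantees from the spanning ratio of such an index, and point out that no constant bound is known for the common constructions.

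If the dimension may grow with $n$, the question is easy. The HSP graph of the points $e_1+\dots+e_i$, $1\le i\le n$, is a path with spanning ratio $\sqrt{n-1}$. In fixed dimension, we know of no published lower bound that grows with $n$.

\subsection{Greedy Routing}

A graph is \emph{navigable} if, for all vertices $u\ne t$, some out-neighbour $v$ of $u$ satisfies $|vt|<|ut|$. Following such an edge is a \emph{greedy step}. The HSP graph is navigable, since $t$ is either a neighbour of $u$ or is discarded by one. A greedy step has length less than $2|ut|$, so a navigable graph has spanning ratio $O(n)$.

Ruiz and Ch\'avez~\cite{pn} ask which navigable graphs are spanners. Aichholzer et al.~\cite{draw} remark that greedy drawings may have unbounded spanning ratio, unlike self-approaching drawings. Among proximity graphs that need not be navigable, the Gabriel graph and the relative neighbourhood graph have worst-case spanning ratios $\Theta(\sqrt n)$ and $\Theta(n)$ in the plane~\cite{gabriel}. Eppstein~\cite{beta} used Koch-type curves to show that $\beta$-skeletons are not spanners.

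Our starting point for the upper bound is the Greedy/Sweep algorithm of Bose, De Carufel, Hill and Smid~\cite{theta4} for the directed $\Theta_4$-graph. It takes a greedy step only from a \emph{clean} vertex, one that has a suitable empty region next to it, and it reaches clean vertices by sweeping sideways. The empty regions project to disjoint intervals, and this bounds the total length of the greedy steps.

\subsection{Our Results}

Our main result, Theorem~\ref{thm:lower}, is that the undirected HSP graph of $n$ points in $\R^3$ can have spanning ratio $2^{\Omega(\sqrt{\log n})}$. Hence HSP graphs, directed or not, are not spanners in any fixed dimension $d\ge3$. Neither are navigable graphs, and no routing algorithm is competitive on these classes.

In the other direction, Theorem~\ref{thm:upper} shows that every navigable graph in the plane has spanning ratio $2^{O(\sqrt{\log n\log\log n})}$. To our knowledge this is the first subpolynomial bound for planar HSP graphs. This paper does not decide whether the planar ratio is bounded.

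The upper bound uses the cleaning idea of~\cite{theta4}. We clean a sector before each greedy step, so that greedy steps use disjoint arcs of a circle. For the lower bound, we must rule out shortcuts. A Koch-type curve, as in~\cite{beta}, has HSP edges that cut across its bends. We give each vertex a sideways edge that makes almost no progress, but that cleans the region in which such a shortcut would lie.

Section~\ref{sec:alg} describes the planar algorithm and Section~\ref{sec:analysis} analyzes it. Section~\ref{sec:lower} proves the lower bound. Section~\ref{sec:ties} shows that the lower bound does not depend on ties or degeneracies, and Section~\ref{sec:conclusion} lists some remaining questions.

\section{Algorithm}\label{sec:alg}

Throughout this section and the next, $G$ is a navigable graph on a set $P$ of $n$ points in the plane.

\subsection{Preliminaries}

Fix $\mu>0$ and $0<\alpha\le1$, and let $\kappa=\lceil(200/\alpha)^{2/\alpha}\rceil$. Given a source $s$ and a target $t$, let $\rho_i=2^{-i}|st|$. For $i\ge0$, \emph{ring} $i$ is the set of points $p$ with $\rho_i/2<|pt|\le\rho_i$. Rays from $t$ divide each ring into $\kappa$ congruent \emph{sectors}. A vertex is \emph{clean} if no vertex of its sector is closer to $t$.

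\subsection{The Recursive Greedy/Sweep Algorithm}

The algorithm $\mathit{Route}(s,t)$ builds a walk from $s$ to $t$. If $|st|\le\mu$, it takes greedy steps until it reaches $t$. Otherwise it sets $u=s$ and repeats the following two steps while $u\ne t$.
\begin{enumerate}
\item \emph{Sweep.} Let $u'$ be a clean vertex in the sector of $u$. Go to $u'$ by $\mathit{Route}(u,u')$.
\item \emph{Greedy.} Take a greedy step from $u'$ towards $t$, and let $u$ be its endpoint.
\end{enumerate}
We call $|uu'|$ the \emph{size} of the sweep. In~\cite{theta4} a sweep is a monotone path. A general navigable graph need not contain such paths, so our sweeps are recursive. The algorithm is not local, and we use it only to bound the spanning ratio.

\section{Analysis}\label{sec:analysis}

\begin{lemma}\label{lem:once}
Consider a call with $|st|>\mu$, and ignore its recursive calls. In ring $i$ it makes at most $\kappa$ sweeps and $\kappa$ greedy steps. Every sweep has size less than $|st|$, and the greedy steps have total length at most $4\kappa|st|$.
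\end{lemma}

\begin{proof}
After a greedy step from a clean vertex $u'$, every later value of $u$ is closer to $t$ than $u'$ is, and so lies outside the sector of $u'$. Thus each sector is used at most once. A sweep in ring $i$ has size at most $\rho_i/2+2\pi\rho_i/\kappa<|st|$. A greedy step from ring $i$ has length at most $2\rho_i$, and $\sum_i2\kappa\rho_i=4\kappa|st|$.
\end{proof}

Recursive calls are made on strictly shorter pairs, so the algorithm terminates.

\begin{lemma}\label{lem:sweeps}
The sizes $g_1,g_2,\dots$ of the sweeps of such a call satisfy $\sum_j g_j^{1+\alpha}\le(1-\alpha/3)|st|^{1+\alpha}$.
\end{lemma}

\begin{proof}
A sweep from $u$ to $u'$ in ring $i$ has size at most $(|ut|-|u't|)+2\pi\rho_i/\kappa$. Over ring $i$, the first terms add up to at most $\rho_i/2$, and there are at most $\kappa$ second terms. By Minkowski's inequality, the sweeps of ring $i$ satisfy
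\[
\Big(\sum g_j^{1+\alpha}\Big)^{1/(1+\alpha)}\le\frac{\rho_i}2+2\pi\rho_i\,\kappa^{-\alpha/(1+\alpha)}\le\frac{\rho_i}2\Big(1+\frac{\pi\alpha}{50}\Big).
\]
We have $(1+\pi\alpha/50)^{1+\alpha}\le1+\alpha/7$, and
\[
\sum_{i\ge0}(\rho_i/2)^{1+\alpha}=\frac{|st|^{1+\alpha}}{2^{1+\alpha}-1}\le\frac{|st|^{1+\alpha}}{1+\alpha}.
\]
The lemma follows because $(1+\alpha/7)/(1+\alpha)\le1-\alpha/3$.
\end{proof}

\begin{theorem}\label{thm:upper}
Every navigable graph on $n$ points in the plane, and in particular the directed HSP graph, has spanning ratio $2^{O(\sqrt{\log n\log\log n})}$.
\end{theorem}

\begin{proof}
Let the \emph{cost} of a walk be the total length of its edges that are longer than $2\mu$, and let $A=12\kappa/\alpha$. We show by induction on the rank of $|st|$ that $\mathit{Route}(s,t)$ has cost at most $A\mu^{-\alpha}|st|^{1+\alpha}$. If $|st|\le\mu$, the cost is zero. Otherwise, by Lemmas~\ref{lem:once} and~\ref{lem:sweeps}, it is at most
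\[
4\kappa|st|+(1-\alpha/3)A\mu^{-\alpha}|st|^{1+\alpha}\le A\mu^{-\alpha}|st|^{1+\alpha}.
\]
Now fix $s$ and $t$, take $\mu=|st|/n$, and delete the cycles from the walk. Fewer than $n$ edges remain, so those of length at most $2\mu$ contribute at most $2|st|$. The path therefore has length at most $(An^\alpha+2)|st|$. Since $\log A=O(\alpha^{-1}\log(2/\alpha))$, the choice $\alpha=\sqrt{\log\log n/\log n}$ gives the theorem.
\end{proof}

\section{Lower Bound}\label{sec:lower}

Given an integer $T\ge2$, we construct a set $P\subset\R^3$ and a potential function $f$ on $P$. Every HSP edge $(u,v)$ will satisfy $|f(u)-f(v)|\le|uv|$, while two points $s$ and $t$ will satisfy $f(t)-f(s)\ge T|st|$.

The points lie on Koch-type curves, each in its own horizontal plane. At every scale, many curves zigzag side by side at very different heights. The two outermost ones act as screens that intercept the potential shortcuts of the others. The curves take turns as screens, so none of them is fast on average, and the differences in height make switching between them expensive.

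We prove the bound for a relaxed rule. In a \emph{run}, points at equal distance from $u$ are examined in any order. A point $v$ is discarded if $|wv|<|uv|$ for some chosen neighbour $w$, it is chosen if $|wv|>|uv|$ for all such $w$, and otherwise either decision is allowed. The HSP graph is the result of a run. Note that $|wv|\le|uv|$ is equivalent to $\ip{w-u}{v-u}\ge|uw|^2/2$.

\subsection{The Construction}

Let $\beta=1/100$, $N=\beta^{-3}$, $Z=N\beta^{-5}$ and $\Lambda=C_0T$, where $C_0$ is a sufficiently large integer constant. The constants hidden by $O(\cdot)$ may depend on $\beta$, but not on $C_0$, $T$ or any index. We write $\bar p$ for the projection of $p$ to the $xy$-plane, and we call $|\bar p\bar q|$ the \emph{planar distance} and the $z$-coordinate the \emph{height}. Left and right refer to the $x$-coordinate.

We define \emph{gadgets} $G_0,G_1,\dots$. The gadget $G_j$ has a length $\lambda_j$ and consists of $N^j$ smooth curves, called \emph{threads}, one for each address $a\in\{1,\dots,N\}^j$. Thread $a$ lies at height $z_a=\sum_ia_iD_i$, where $D_i=\Lambda\lambda_{i-1}$. Its projection runs from $(x_a,0)$ to $(x_a,\lambda_j)$, where $x_a=\sum_ia_i\lambda_{i-1}$. The parts of $G_j$ within distance $L_j$ of its two ends are parallel to the $y$-axis. These are its \emph{tails}, and the rest is its \emph{body}. On each thread, $f$ is nondecreasing. It equals $0$ on the first tail and $\sigma_j\lambda_j$ on the second.

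The gadget $G_0$ is one segment, with $\lambda_0=\Lambda$ and $L_0=\Lambda/4$. On its body $f$ increases at unit rate, so $\sigma_0=1/2$. We put $\lambda_{-1}=1$.

\paragraph{Tracks.}
To build $G_j$, let $\lambda=\lambda_{j-1}$ and $L_j=\Lambda^3\lambda$. We first draw $N$ polygonal \emph{tracks} in the $xy$-plane. They start at $(\lambda,0),\dots,(N\lambda,0)$ and advance together in the $y$-direction. A track is parallel to the $y$-axis except while it \emph{moves} left or right, which it does at angle $\beta$ to that axis. The tracks run straight for distance $2L_j$, then go through $\Lambda^4$ identical \emph{periods}, and then run straight for distance $2L_j$. A period is a swerve followed by $N$ rounds, and a round is a zigzag followed by an exchange.
\begin{itemize}
\item \emph{Swerve.} All tracks move left by $2N\lambda$, then right by $4N\lambda$, then left by $2N\lambda$.
\item \emph{Zigzag.} All tracks follow $Z$ segments of length $(1+3\beta^3)\lambda$, called \emph{links}, moving alternately right and left. The leftmost and rightmost tracks are the \emph{screens} of this zigzag. On every other track, all links except the first $N$ and the last $N$ are \emph{loaded}.
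\item \emph{Exchange.} The leftmost track moves right by $N\lambda$, crossing all the others. Then all tracks move left by $\lambda$.
\end{itemize}
After a period, every track is back at its initial $x$-coordinate and has been a screen twice. The $y$-extent of a period is $p_j=O(\lambda)$. We round each corner with a circular arc of radius $\beta^2\lambda$. This leaves a straight piece of length more than $\lambda$ on each link.

\paragraph{Threads.}
Along track $i$ we lay a \emph{bundle} of threads. For each address $a$ of $G_{j-1}$, thread $(a,i)$ is the curve parallel to the track at distance $x_a$ to its right, placed at height $z_a+iD_j$. In the middle of each loaded link, we replace a straight piece of the bundle of length $\lambda$ by a rotated and translated \emph{copy} of $G_{j-1}$. Along a thread, $f$ increases inside each copy as it does in $G_{j-1}$, and it is constant between copies. This completes $G_j$.

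By induction, $G_j$ lies in the strip $|x|\le4N\lambda_{j-1}$, and $\Lambda^4\lambda_{j-1}\le\lambda_j\le\Lambda^5\lambda_{j-1}$. In particular, a bundle of $G_j$ has width $O(\lambda_{j-2})=O(\lambda/\Lambda)$. This is negligible compared with the radius of the arcs and the spacing of the tracks.

In one period, each track carries $(N-2)(Z-2N)$ copies, and $p_j\le NZ\lambda\,((1+3\beta^3)\cos\beta+2\beta^4)$. Taking the straight ends into account, we get
\[
(1+\beta^2/3)\,\sigma_{j-1}\le\sigma_j\le2\sigma_{j-1}.
\]
Let $k$ be the first index with $\sigma_k\ge T$, so that $k=O(\log T)$. Each period adds the same amount $O(T\lambda_{j-1})$ to $f$ on every thread. Hence, for $1\le j\le k$ and points $p,q$ of $G_j$,
\begin{equation}\label{eq:f}
|f(p)-f(q)|=O(T)\cdot\big(\lambda_{j-1}+|y(p)-y(q)|\big).
\end{equation}

\paragraph{Vertices.}
Take $G_k$ and extend its tails to infinity. A piece of a thread has \emph{level} $j$ if it lies in a copy of $G_j$ but not in a copy of $G_{j-1}$; here the extended $G_k$ counts as a copy of $G_k$. We divide each piece of level $j$ into \emph{steps} whose lengths lie between $\ell_j=10^{-j}$ and $2\ell_j$, with one exception. Where two tracks of a copy of $G_j$ cross, consider on each of them the segment of length $2\lambda_{j-1}$ centred at the crossing. On every thread of the two bundles, the part alongside that segment is a single step, called a \emph{gap}. Crossings are at distance at least $99\lambda_{j-1}$ from the corners and from each other.

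The \emph{rails} of a thread are the two curves parallel to it at distance $1/2$, at the same height. At each endpoint of a step we place two vertices, one on each rail, along the normal of the thread. They are \emph{twins}, and they inherit the value of $f$. Their level is the larger of the levels of the two adjacent steps. Let $P$ be the set of all vertices. It is infinite but locally finite, so runs on $P$ are well defined.

A vertex of level $b$ lies in one copy of $G_j$ for each $j\ge b$, and it lies in the body of that copy if $j>b$. The \emph{split} of two vertices is the largest index at which the addresses of their threads differ, or $0$ if they are on the same thread. If the split is $m\ge1$, their heights differ by at least $D_m/2$ and at most $ND_m$.

\begin{lemma}\label{lem:sep}
\begin{enumerate}
\item[(a)] Let $u$ be in the body of a copy $H$ of $G_j$. Every vertex outside $H$ whose split with $u$ is at most $j$ has planar distance at least $L_j/2$ from $u$.
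\item[(b)] Two vertices with split $m\ge1$ have planar distance at least $\beta\lambda_{m-1}/4$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove (a) by downward induction on $j$; it is vacuous for $j=k$. The copy $H$ lies on a track of a copy $H'$ of $G_{j+1}$, and the direction of this track stays within $2\beta$ of the axis of $H$. So the rest of its bundle lies beyond the two ends of $H$, at distance at least $L_j/2$ from $u$. Vertices outside $H'$ are farther away by induction.

For (b), take the smallest copy that contains both vertices, say a copy of $G_j$. Then $j\ge m$. If $j=m$, the vertices are on different tracks. Two tracks are at distance at least $\lambda_{m-1}/2$, except where one crosses the others at angle $\beta$. There the gaps keep the vertices of each at distance at least $\lambda_{m-1}\sin\beta-O(\lambda_{m-1}/\Lambda)$ from those of the other.

If $j>m$, the vertices are in the same bundle. If one of them is in the body of a copy of $G_{j-1}$, apply (a). Otherwise both lie on curves parallel to the track, and the offsets of these curves differ by at least $\lambda_{m-1}/2$.
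\end{proof}

All arcs have radius $\Omega(\Lambda)$. By Lemma~\ref{lem:sep}, the only vertices within planar distance $100$ of a vertex $u$ are on the thread of $u$. They lie along a single piece of it, which is as close to straight as we wish when $C_0$ is large.

\subsection{The Neighbours of a Vertex}

Fix a run on $P$ and a vertex $u$ of level $b$. The \emph{basic neighbours} of $u$ are its twin and the two vertices next to it on its rail. Let $Q$ be the set of points of the $xy$-plane that are at least as close to $\bar u$ as to the projection of any basic neighbour. We use planar coordinates $(\xi,\eta)$ centred at $\bar u$, where the $\xi$-axis points away from the twin. We write $r_q=|\bar u\bar q|$.

The set $Q$ is convex and contains the disk of radius $\ell_b/3$ about $\bar u$. It is nearly a half-strip perpendicular to the thread: its points satisfy
\begin{equation}\label{eq:Q}
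\xi\ge-1/2\qquad\text{and}\qquad|\eta|\le h+\beta|\xi|/100,
\end{equation}
where $h=2\lambda_{b-1}$ if $u$ is an endpoint of a gap, and $h=2$ otherwise.

\begin{lemma}\label{lem:basic}
The basic neighbours of $u$ are out-neighbours of $u$. Every other out-neighbour projects into $Q$.
\end{lemma}

\begin{proof}
The basic neighbours have the same height as $u$, so a point is strictly closer to one of them than to $u$ exactly when it projects outside $Q$.

Suppose that $u$ is not an endpoint of a gap. Within distance $100$, the set $P$ is a nearly straight ladder. No basic neighbour discards another. Every other vertex of this ladder is examined after one of the basic neighbours and is discarded by it. Thus the basic neighbours are the first three to be chosen, and the lemma follows.

Suppose that a gap leads from $u$ to $u^+$, say in the direction of positive $\eta$. The other two basic neighbours are chosen first, as before. Since $D_b/2>3\lambda_{b-1}$, the vertices within distance $3\lambda_{b-1}$ of $u$ belong to the bundle of $u$, which is straight here. Each has $\eta\le0$ or $\eta\ge2\lambda_{b-1}$. The vertex $u^+$ is the unique nearest one of the second kind, and no vertex of the first kind discards it. So $u^+$ is chosen. Neighbours chosen before $u^+$ have $\eta\le0$, and so they also project into $Q$.
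\end{proof}

We call the other out-neighbours of $u$ \emph{extra}. The next lemma shows that an extra neighbour always has a definite displacement along $Q$. It therefore discards the distant points above and below $Q$, unless their heights are very different from that of $u$.

\begin{lemma}\label{lem:extra}
Let $w$ be an extra neighbour of $u$. Then $r_w\ge100$ and $|uw|=O(\Lambda r_w)$. If $\bar v\in Q$ and $r_v\ge\lambda_b$, then
\[
\ip{\bar w-\bar u}{\bar v-\bar u}\ge\beta r_wr_v/12 .
\]
\end{lemma}

\begin{proof}
No vertex other than $u$ projects into $Q$ within planar distance $100$, so $r_w\ge100$. If $u$ and $w$ have split $m\ge1$, their heights differ by $O(\Lambda\lambda_{m-1})$, which is $O(\Lambda r_w)$ by Lemma~\ref{lem:sep}(b). If $m=0$, their heights are equal. Thus $|uw|=O(\Lambda r_w)$.

We claim that $\xi(w)\ge\beta r_w/8$. If $r_w\ge2h$, then~\eqref{eq:Q} gives $\xi(w)\ge r_w/2$. So let $u$ be an endpoint of a gap, and let $r_w<4\lambda_{b-1}$. By Lemma~\ref{lem:sep}, $w$ lies in the same copy of $G_b$ as $u$. If $w$ is in the bundle of $u$, then $|\eta(w)|\le2$, because that bundle has no vertices alongside the interior of the gap. Again $\xi(w)\ge r_w/2$. Otherwise $w$ is on the crossing track, outside its gap, or on a more distant track. In both cases it is at distance at least $\beta\lambda_{b-1}/2$ from the line $\xi=0$. This proves the claim.

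Finally, \eqref{eq:Q} and $r_v\ge\lambda_b$ give $|\eta(v)|\le\beta r_v/32$ and $\xi(v)\ge0.99r_v$. The inner product is therefore at least $r_wr_v(0.99\beta/8-\beta/32)\ge\beta r_wr_v/12$.
\end{proof}

\begin{lemma}\label{lem:screen}
Let $\bar v\in Q$. Suppose that the first half of the segment $\bar u\bar v$ meets the projection of a rail of another thread, at a point $c$ in a step that has level greater than $b$ and is not a gap. Then there are a vertex $q$ on that rail with $|\bar qc|\le1$, and an extra neighbour $w$ of $u$, such that
\[
|uw|\le|uq|\qquad\text{and}\qquad\ip{w-u}{q-u}\ge|uw|^2/2.
\]
\end{lemma}

\begin{proof}
By convexity, $Q$ contains the disk of radius $\ell_b/6$ about $c$. The step has length at most $2\ell_{b+1}=\ell_b/5$, so one of its endpoints $q$ on the rail projects into the interior of this disk. No basic neighbour can discard $q$. Either $q$ is chosen, and we take $w=q$, or it is discarded by an extra neighbour $w$ that was chosen earlier.
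\end{proof}

\subsection{There Are No Shortcuts}

Let $v$ be an extra neighbour of $u$, and let $m$ be the split of $u$ and $v$. We first use the screens to show that $v$ is not far away.

\begin{lemma}\label{lem:near}
If $b<k$ and $M=\max\{m,b+1\}$, then $v$ lies in the copy of $G_M$ that contains $u$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:sep}(a), it is enough to show that $r_v=O(\Lambda^2\lambda_{M-1})$, since $L_M=\Lambda^3\lambda_{M-1}$. We may assume that $r_v\ge4N\lambda_b$.

Use the coordinates of the copy of $G_{b+1}$ that contains $u$. The vertex $u$ lies in a copy of $G_b$ on a loaded link, so the direction of its thread is within $2\beta$ of the $y$-axis. By~\eqref{eq:Q}, the segment $\bar u\bar v$ is within $3\beta$ of the direction of the $x$-axis. It therefore crosses the bundle of a screen within planar distance $2N\lambda_b$ of $u$. The crossing occurs during the same zigzag, because the first and last $N$ links are not loaded. There the steps of the screen have level $b+1$ and are not gaps. Lemma~\ref{lem:screen} gives an extra neighbour $w$ with $|uw|=O(D_{b+1})=O(\Lambda\lambda_b)$.

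If $|uv|\le|uw|$, we are done. Otherwise $v$ was examined after $w$ and was not discarded. The heights of $u$ and $v$ differ by $O(\Lambda\lambda_{M-1})$, so Lemma~\ref{lem:extra} gives
\[
|uw|^2/2\ \ge\ \ip{w-u}{v-u}\ \ge\ \beta r_wr_v/12-|uw|\cdot O(\Lambda\lambda_{M-1}).
\]
Since $|uw|=O(\Lambda r_w)$, it follows that $r_v=O(\Lambda^2\lambda_{M-1})$.
\end{proof}

\begin{lemma}\label{lem:high}
If $m>b$, then $|f(u)-f(v)|\le|uv|$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:near}, $u$ and $v$ lie in one copy of $G_m$. We use its coordinates and put $\lambda=\lambda_{m-1}$ and $p=p_m$. Since $|uv|\ge D_m/2=C_0T\lambda/2$, it is enough to show that $|f(u)-f(v)|=O(T\lambda)$.

This follows from~\eqref{eq:f} if $|y(u)-y(v)|\le24Np$. It also holds if no complete swerve lies within $y$-distance $3p$ of $u$ on the side of $v$. In that case $u$ is within three periods of the end of the periodic part, and $f$ is constant beyond that end. We show that the remaining case is impossible.

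The vertex $u$ lies on a loaded link, so $\lambda\le x(u)\le N\lambda$. Also $|x(u)-x(v)|\le8N\lambda$. Over its first $3p$ units of $y$-distance, the segment $\bar u\bar v$ therefore stays in the strip $0\le x\le(N+1)\lambda$. During a swerve, every thread crosses this strip from left to right, with steps of level $m>b$ and without gaps. In particular, the rail of $v$ crosses the first half of the segment.

Apply Lemma~\ref{lem:screen} to this rail to obtain $q$ and $w$. The vertex $q$ has the same height as $v$ and is closer to $u$, so $w$ was chosen before $v$ was examined. Moreover, $v-q$ is horizontal, and it differs from $\tau(\bar v-\bar u)$ by a vector of length at most $1$, for some $\tau\ge1/2$. Since $r_v\ge\lambda\ge\lambda_b$, Lemma~\ref{lem:extra} gives
\[
\ip{w-u}{v-u}=\ip{w-u}{q-u}+\ip{w-u}{v-q}\ge|uw|^2/2+r_w(\beta r_v/24-1)>|uw|^2/2.
\]
Hence $w$ discards $v$, a contradiction.
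\end{proof}

\begin{lemma}\label{lem:low}
If $m\le b$, then $|f(u)-f(v)|\le|uv|$.
\end{lemma}

\begin{proof}
Let $H$ be the copy of $G_b$ that contains $u$. If $b=k$, then $v\in H$. Otherwise, by Lemma~\ref{lem:near}, $v$ lies in the bundle of $G_{b+1}$ that contains $H$. In both cases $u$ and $v$ lie within planar distance $O(\lambda_{b-1})$ of a curve whose direction stays within $3\beta$ of the $\eta$-axis. Thus
\[
|\xi(v)|\le O(\lambda_{b-1})+4\beta|\eta(v)|.
\]
Together with~\eqref{eq:Q}, this gives $r_v=O(\lambda_{b-1})$. If $b=0$, the curve is the thread of $u$, and the same estimate gives $r_v<100$, contrary to Lemma~\ref{lem:extra}. So $b\ge1$. The vertex $v$ lies in $H$ or just beyond one of its ends, where $f$ has the same value as on the adjacent tail. We treat the latter points as part of that tail.

If $m=b$, then~\eqref{eq:f} gives $|f(u)-f(v)|=O(T\lambda_{b-1})\le D_b/2\le|uv|$.

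If $m<b$, then $u$ and $v$ belong to the same track of $H$, whose bundle has width $O(\lambda_{b-2})$. Repeating the estimate for this track gives $r_v\le2h+O(\lambda_{b-2})$. Suppose that $u$ is not an endpoint of a gap. Then $r_v=O(\lambda_{b-2})<L_{b-1}/2$. As $u$ has level $b$, no body of a copy of $G_{b-1}$ on this track is that close to $u$. If $u$ is an endpoint of a gap, then $r_v\le5\lambda_{b-1}$, so $v$ lies in the same exchange as $u$. In both cases $f(u)=f(v)$.
\end{proof}

We now combine these lemmas.

\begin{theorem}\label{thm:lower}
For every $n$ there is a set of $n$ points in $\R^3$ whose undirected HSP graph has spanning ratio $2^{\Omega(\sqrt{\log n})}$. The same holds for the graph produced by any run on this set.
\end{theorem}

\begin{proof}
An edge to a basic neighbour satisfies $|f(u)-f(v)|\le|uv|$. Indeed, twins have the same potential, and $f$ changes only along straight steps of level $0$, at rate at most one. By Lemmas~\ref{lem:high} and~\ref{lem:low}, all other edges satisfy the inequality too. It is symmetric in $u$ and $v$, so it applies to undirected paths.

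Let $s$ and $t$ be vertices on one rail at the two ends of $G_k$; we may take these ends to be endpoints of steps. Then $|st|=\lambda_k$ and $f(t)-f(s)=\sigma_k\lambda_k\ge T|st|$. Every path between $s$ and $t$ therefore has length at least $T|st|$.

Let $P'$ be the set of vertices within distance $3T\lambda_k$ of $s$. Suppose that a run on $P'$ has an undirected path from $s$ to $t$ of length less than $T\lambda_k$. Whether $(u,v)$ is an edge depends only on the points within distance $|uv|$ of $u$. For the edges of this path, all such points of $P$ belong to $P'$. So the path also occurs in a run on $P$, which is impossible. The same argument applies if we add points to $P'$ at distance more than $3T\lambda_k$ from $s$.

Finally, there are $N^k$ threads, steps have length at least $10^{-k}$, and $\lambda_k\le\Lambda^{5k+1}$. Since $k=O(\log T)$ and $\Lambda=C_0T$ with $C_0$ fixed, we have $|P'|=2^{O(\log^2T)}$. Given a large $n$, choose the largest $T$ for which this bound is at most $n$, and add distant points to reach exactly $n$.
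\end{proof}

\section{Removing Ties}\label{sec:ties}

The construction has many equal distances and coplanar points. The bound does not rely on them.

\begin{corollary}\label{cor:generic}
The lower bound of Theorem~\ref{thm:lower} holds for point sets in general position in $\R^d$, for every $d\ge3$.
\end{corollary}

\begin{proof}
Embed the finite set of Theorem~\ref{thm:lower} in $\R^d$ and perturb it. If the perturbation is small enough, every strict inequality between two distances is preserved. The HSP graph of the perturbed set then corresponds to a run on the original set. A small enough perturbation also changes each distance by a factor between $1/2$ and $2$, so the spanning ratio drops by a factor of at most $4$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have shown that the HSP graph is not a spanner in any fixed dimension $d\ge3$, even when all reverse edges are added. We have also shown that in the plane every navigable graph has spanning ratio $n^{o(1)}$.

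Neither proof extends directly to the setting of the other. The lower bound needs the third dimension, so that curves can exchange roles without offering a cheap way to switch between them. We do not know whether the undirected HSP graph is a spanner in the plane. The upper bound needs the plane, because the sectors of a ring have total width proportional to its radius. It would be interesting to know whether the spanning ratio in $\R^3$ is also $n^{o(1)}$.

\end{document}
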